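# False Discovery Rate Control for Rank Tests of Independence under Arbitrary Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test, for each of many random variables, whether it is independent of one given variable. We show that Chatterjee's rank correlations are asymptotically positively regression dependent on the true nulls, whatever the joint distribution of the data. As a result, the Benjamini–Hochberg procedure with the usual normal p-values asymptotically controls the false discovery rate. It needs no bootstrap, no logarithmic correction and no assumption on dependence. The guarantee holds at all nominal levels outside a set of vanishing measure, and at every level after a vanishing random perturbation of the level or an observable stability check. The error bounds are uniform over all distributions. They do not involve the number of hypotheses once the p-values are rounded up to an exponentially small floor. The same results hold for a sliced version of the coefficient, which detects smooth dependence at much faster rates. We also obtain Simes' inequality, and with it step-up control of the family-wise error rate and simultaneous bounds on the number of false discoveries.

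## 1 Introduction

We study the simultaneous testing of the hypotheses
$$H_{0,j}\colon Y_j\perp X,\qquad j=1,\dots,p,$$
from a sample of size $n$. The aim is to control the false discovery rate (FDR) when $p$ is very large and nothing is known about the dependence among $Y_1,\dots,Y_p$, or about how that dependence varies with $X$.

A leading example is the search for genes whose expression changes over the cell cycle. Chatterjee (2021) analysed such data by applying the Benjamini–Hochberg (BH) procedure to his rank correlation. Olivares, Olma and Wilhelm (2025) developed a bootstrap for the same statistics that controls the family-wise error rate under any dependence. With thousands of discoveries the FDR is the customary criterion, but the guarantees for BH require conditions on dependence that cannot be verified for gene expression. The standard remedy divides the level by $1+\frac12+\dots+\frac1p$. For the 45,101 transcripts studied by Olivares, Olma and Wilhelm, this factor exceeds 11.

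We show that Chatterjee's coefficient does not need this remedy. The positive dependence that BH requires is created by the statistic itself. The leading term of the coefficient is a sum of values of a positive semidefinite kernel. This forces a null statistic to be nonnegatively correlated with every other statistic, null or not, even if the underlying variables are negatively related.

Theorem 1 turns this observation into FDR control. It covers the ordinary p-values when $\log p=o(n^{1/9})$, and it covers every $p$ if extremely small p-values are rounded up. The theorem bounds the excess FDR after integration over the nominal level. We do not prove that unmodified BH attains its bound at every single level. Corollary 1 gives two small modifications that do.

Chatterjee's test has low power against smooth alternatives, so we prove the same guarantee for a sliced version of the coefficient. Theorem 2 shows that this version recovers almost all signals of Hölder smoothness $\beta\in(1/4,1]$ at the classical rate $n^{-4\beta/(4\beta+1)}$, up to a factor determined by the proportion of signals. Theorem 3 establishes Simes' inequality and its consequences at every level.

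**Related Literature.** Benjamini and Hochberg (1995) proved FDR control for independent p-values. Benjamini and Yekutieli (2001) extended it to positive regression dependence, which includes one-sided tests based on exactly Gaussian statistics with nonnegative correlations. They also introduced the harmonic correction. Asymptotic results such as those of Storey, Taylor and Siegmund (2004) and Liu and Shao (2014) assume weak dependence. Shang and Guo (2026) bound the FDR under slowly decaying Gaussian correlations, and Fithian and Lei (2022) recalibrate BH when the dependence is known.

Some structure is necessary. Dobriban (2026) showed that BH can fail for two-sided Gaussian tests. Lei (2026) showed that, for both one- and two-sided Gaussian tests, the ratio of the FDR to the nominal level is unbounded. Analogues of our theorem therefore cannot be expected for ordinary correlation tests.

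For the present hypotheses, the closest results are those of Olivares, Olma and Wilhelm (2025), whose rate conditions imply $\log p=o(n^{1/9})$, and of Deng and Zhang (2022). The latter combine the sliced statistic of Zhang, Chen and Zhu (2022) with a threshold of Benjamini–Yekutieli type. We know of no earlier result that justifies BH for nonparametric independence tests under unrestricted dependence.

Our proofs use several known ideas. The expansion of Chatterjee's coefficient under the null goes back to Angus (1995). Part (i) of Lemma 1 is the computation that makes distance covariance nonnegative (Székely, Rizzo and Bakirov, 2007). The coupling in Lemma 5 combines Cramér's tilting with the idea of a Cameron–Martin shift. The last step of the main proof is a perturbed form of the argument of Benjamini and Yekutieli (2001).

## 2 The Procedure

This section defines the two statistics, establishes FDR control for both, and then studies power.

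Let $(X_i,Y_{1,i},\dots,Y_{p,i})$, $i=1,\dots,n$, be an i.i.d. sample with $n\ge3$. Each statistic uses a graph with edge set $E$ on $N$ of the observations. The graph depends only on the $X_i$.

* **Chatterjee's statistic.** Here $N=n$, and $E$ joins observations that are adjacent in the order of the $X_i$.
* **The sliced statistic.** Choose $B\ge2$ such that $M:=\lfloor (n+1)/B\rfloor-1\ge2$. Sort the first $B(M+1)-1$ observations by $X$ and discard those whose rank is a multiple of $M+1$. This leaves $B$ slices of size $M$, so $N=BM$. The set $E$ joins all pairs in the same slice.

Apart from the discarded observations, the second construction is that of Zhang, Chen and Zhu (2022). Let $R_{k,i}$ be the rank of $Y_{k,i}$ among the $N$ observations, and put
$$\hat\xi_k:=1-\frac{3}{|E|(N+1)}\sum_{\{i,i'\}\in E}|R_{k,i}-R_{k,i'}|,\qquad T_k:=\sigma\hat\xi_k,\qquad \sigma:=\sqrt{5|E|/2}.\tag{1}$$
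For the first graph, $\hat\xi_k$ is Chatterjee's rank correlation. With $\bar\Phi$ the standard normal survival function, the p-values are
$$P_k:=\max\{\bar\Phi(T_k),e^{-L}\}$$
for a number $L$ specified below.

BH at level $\alpha$ rejects the hypotheses with the $R(\alpha)$ smallest p-values, where $R(\alpha):=\max\{r:P_{(r)}\le\alpha r/p\}$ and $\max\emptyset:=0$. The floor $e^{-L}$ has no effect on the rejections if $L\ge\log(p/\alpha)$.

Let $J_0$ be the set of true hypotheses, $p_0:=|J_0|$ and $\pi_0:=p_0/p$. Write $\mathrm{FDP}(\alpha)$ for the number of false rejections divided by $R(\alpha)\vee1$, and $\mathrm{FDR}(\alpha)$ for its expectation. Throughout, $c$ and $C$ denote positive universal constants.

### 2.1 False Discovery Rate Control

**Assumption 1.** Each of $X,Y_1,\dots,Y_p$ has a continuous distribution function.

**Assumption 2.** $L\ge\log n$ and $\rho\le c_0$, where $c_0$ is a sufficiently small universal constant and
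$$\rho:=\begin{cases}L^{9/4}n^{-1/4}&\text{for Chatterjee's statistic,}\\ L^{7/2}B^{-1/4}&\text{for the sliced statistic.}\end{cases}$$

Neither assumption restricts $p$ or the dependence among the variables. For Chatterjee's statistic, the choice $L=\log(np)$ gives the ordinary BH procedure at all levels $\alpha\ge1/n$. In that case $\rho\to0$ whenever $\log p=o(n^{1/9})$.

**Theorem 1.** *Under Assumptions 1–2, for either statistic and every $p\ge1$,*
$$\int_0^1\big(\mathrm{FDR}(\alpha)-\pi_0\alpha\big)_+\frac{d\alpha}{\alpha^2}\le C\pi_0\rho .$$

In particular, $\mathrm{FDR}(\alpha)\le(1+\sqrt\rho)\,\pi_0\alpha$ outside a set of levels of Lebesgue measure at most $C\sqrt\rho$. That set may depend on the distribution, but the constant $C$ does not. The bound $\pi_0\alpha$ is the exact FDR of BH for independent p-values that are uniform under the null. The next result applies to any prescribed level.

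**Corollary 1.** *Suppose that Assumptions 1–2 hold, and let $\alpha\in(0,1)$ and $w\in(0,1]$.*

*(i) Let $\omega$ be uniform on $[0,1]$ and independent of the data. Then BH at level $\alpha e^{-w\omega}$ has FDR at most $\pi_0\alpha(1+C\rho/w)$.*

*(ii) If $\alpha e^w\le1$ and $\eta>0$, then*
$$\mathbb E\big[\mathrm{FDP}(\alpha)\,\mathbf 1\{R(\alpha e^w)\le(1+\eta)R(\alpha)\}\big]\le(1+\eta)e^w\,\pi_0\alpha\,(1+C\rho/w).$$

With $w=\sqrt\rho$ and $\eta=\rho^{1/4}$, both bounds are $\pi_0\alpha(1+o(1))$ as $\rho\to0$. Part (ii) describes a nonrandomised procedure: report the BH discoveries unless a tiny increase of the level changes their number appreciably. It also shows that BH itself is asymptotically valid at level $\alpha$ whenever this check is passed with probability tending to one.

The source of positive dependence is the kernel
$$h(u,v):=2-3|u-v|-3u(1-u)-3v(1-v)=6\int_0^1e_t(u)e_t(v)\,dt,\qquad e_t(u):=\mathbf 1\{u\le t\}-t.$$
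It satisfies $|h|\le2$ on $[0,1]^2$. For independent uniform $U$ and $U'$, we have $\mathbb Eh(u,U)=0$ for every $u$ and $\mathbb Eh(U,U')^2=2/5$. Under $H_{0,j}$, the statistic $T_j$ is close to a normalised sum of $h$ over the edges of the graph. Its covariance with any other statistic then reduces to one of the following quantities.

**Lemma 1.** *Let $(X_i,U_i,V_i)$, $i=1,\dots,n$, be i.i.d., with $X_i$ continuously distributed and $(U_i,V_i)\in[0,1]^2$. Let $(U_{(i)},V_{(i)})$ be the pairs sorted by $X_i$. Then*

*(i) $\mathbb E[h(U_1,U_2)h(V_1,V_2)]\ge0$;*

*(ii) $\mathbb E\sum_{i=1}^{n-1}h(U_{(i)},U_{(i+1)})\,h(V_{(i)},V_{(i+1)})\ge0$.*

Part (ii) is exact for every $n$, however rapidly the conditional law of $(U,V)$ varies with $X$.

Nonnegative covariances alone do not prove Theorem 1. The false discovery proportion is a discontinuous function of all $p$ order statistics, so Gaussian approximations for maxima (Chernozhukov, Chetverikov and Kato, 2013) do not apply to it. The proof has three steps.

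1. We approximate every statistic, null or not, by a sum of locally dependent terms (Lemmas 2–4).
2. For a null index $j$, we redraw a small random fraction of the data from a tilted law. This moves $T_j$ by a prescribed amount $s$ and moves each $T_k$ by about $s$ times its covariance with $T_j$. Integrating over $s$ compares $T$ with a vector that is exactly positively regression dependent on its $j$-th coordinate (Lemma 5).
3. The remaining error is controlled by the sensitivity of the BH threshold to the level. The threshold is monotone in the level, so this error is small after integration.

**Remark 1 (exceptional levels).** Approximate positive dependence cannot by itself give more than Theorem 1 at a fixed level. Let $p=2$ and $z_\alpha:=\bar\Phi^{-1}(\alpha)$. Take a null statistic $T_1\sim N(0,1)$ and a non-null statistic $T_2=z_\alpha-\eta(T_1-z_{\alpha/2})$. Their covariance is $-\eta$. Yet for every $\eta>0$, the FDR at level $\alpha$ is $3\alpha/4$, which exceeds $\pi_0\alpha=\alpha/2$. We leave open whether such exceptional levels occur for the statistics (1).

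**Remark 2 (ties).** If a variable has atoms, replace it by its randomised probability integral transform, using independent uniforms for different variables. This leaves $J_0$ unchanged and makes Assumption 1 hold.

**Remark 3 (very sparse signals).** If $p>\alpha e^L$, the floor rules out discovery sets of size below $pe^{-L}/\alpha$. One may add the rejections of a Bonferroni test at level $\eta$ based on the exact null distribution of (1). This raises the FDR by at most $\eta$.

### 2.2 Power and Choice of $B$

Let $F_k$ and $F_k(\cdot\mid x)$ be the marginal and conditional distribution functions of $Y_k$. We measure dependence by
$$\xi_k:=6\iint\big(F_k(y\mid x)-F_k(y)\big)^2\,dF_k(y)\,dF_X(x),$$
the coefficient of Dette, Siburg and Stoimenov (2013). We call $Y_k$ *$(\beta,H)$-smooth*, for $\beta\in(0,1]$, if for all $x,x'$
$$\int\big(F_k(y\mid x)-F_k(y\mid x')\big)^2dF_k(y)\le H^2|F_X(x)-F_X(x')|^{2\beta}.$$

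**Theorem 2.** *Suppose that Assumption 1 holds, and use the sliced statistic. Let $\mathcal S$ be a set of $p_1\ge1$ indices. Let $t\ge1$ satisfy $\max\{\bar\Phi(t),e^{-L}\}\le\alpha p_1/(2p)$. Suppose that each $Y_k$ with $k\in\mathcal S$ is $(\beta,H_k)$-smooth and*
$$\xi_k\ge48H_k^2B^{-2\beta}+C\,t\sqrt B/n .$$
*Then the expected fraction of $\mathcal S$ not rejected by BH at level $\alpha$ is at most $C/t+2Be^{-cn/B}$.*

Suppose that $\beta>1/4$ and the $H_k$ are bounded. The choice $B\asymp(n/t)^{2/(4\beta+1)}$ balances the two terms. Almost all signals are then found once $\xi_k\ge C(t/n)^{4\beta/(4\beta+1)}$, up to a factor depending on the bound for $H_k$, provided $t\to\infty$ and $t^2\ge2\log(2p/(\alpha p_1))$.

This is the exponent of Ingster (1993) for testing a single smooth signal. For $\beta=1$ it gives $(t/n)^{4/5}$, whereas Chatterjee's test has threshold $n^{-1/2}$ (Auddy, Deb and Nandy, 2024). If a fixed proportion of the variables are signals, then $t$ may diverge arbitrarily slowly and $L=\log n$ suffices. The rate is then free of $p$.

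If $H_k^2=O(\xi_k)$, as for local alternatives in a fixed smooth direction, one can take $B\asymp L^{15}$. Then $\rho\to0$, and the detection threshold is the parametric one, $t/n$, up to a power of $L$.

## 3 Stepwise Procedures and Simultaneous Bounds

Positive dependence is also what justifies the test of Simes (1986); see Sarkar (1998). For the statistics (1), the dependence condition can again be dropped, this time with no exceptional levels. Let $P^0_{(1)}\le\dots\le P^0_{(p_0)}$ be the ordered null p-values.

**Theorem 3.** *Suppose that Assumptions 1–2 hold and $p_0\ge1$. Put $\kappa_\rho:=1+C\sqrt\rho$. For every $\alpha\in(0,1)$:*

*(i) $\mathbb P\big(P^0_{(v)}\le\alpha v/p_0\text{ for some }v\big)\le\kappa_\rho\alpha$.*

*(ii) The procedures of Hochberg (1988) and Hommel (1988) have family-wise error rate at most $\kappa_\rho\alpha$.*

*(iii) With probability at least $1-\kappa_\rho\alpha$, simultaneously for all $I\subseteq\{1,\dots,p\}$,*
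$$|I\cap J_0|\le\min_{1\le v\le p}\big(\#\{k\in I:P_k>\alpha v/p\}+v-1\big).$$

*(iv) Unmodified BH satisfies $\mathrm{FDR}(\alpha)\le\kappa_\rho\,\pi_0\alpha\,\big(1+\log\frac1{\pi_0\alpha}\big)$.*

Part (iii) bounds the number of false discoveries in any list of variables, including a list chosen after seeing the data. Its derivation from (i) is due to Goeman and Solari (2011) and Blanchard, Neuvial and Roquain (2020). The derivation of (iv) from (i) is due to Su (2018). The procedures in (ii) do not adapt their critical values to strong dependence, so they complement the bootstrap of Olivares, Olma and Wilhelm (2025) and do not replace it.

## Appendix A: Proofs

We may assume that $X$ is uniform on $[0,1]$. Put $\Pi(t):=\max\{\bar\Phi(t),e^{-L}\}$ and $t_L:=\bar\Phi^{-1}(e^{-L})\le\sqrt{2L}$. The normal hazard rate is increasing and is at most $1+t$ for $t\ge0$. Hence
$$|\log\Pi(t)-\log\Pi(t')|\le3\sqrt L\,|t\wedge t_L-t'\wedge t_L|.\tag{2}$$
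We write $\|\cdot\|_r$ for the $L^r$ norm and often use $\mathbb P(|W|>e\|W\|_r)\le e^{-r}$.

### A.1 Proofs for Section 2.1

**Proof of Lemma 1.** The integral formula for $h$ shows that the expectation in (i) equals $36\iint(\mathbb E[e_t(U_1)e_u(V_1)])^2\,dt\,du$.

For (ii), put $K_{t,u}(x):=\mathbb E[e_t(U_1)e_u(V_1)\mid X_1=x]$ and
$$\gamma(x,x'):=36\iint K_{t,u}(x)K_{t,u}(x')\,dt\,du .$$
Given the order statistics of $X$, the sorted pairs are independent. The conditional expectation of the sum in (ii) is therefore
$$\Gamma:=\sum_{i=1}^{n-1}\gamma(X_{(i)},X_{(i+1)}).\tag{3}$$
Two observations at $x$ and $x'$ are adjacent with probability $(1-|x-x'|)^{n-2}$, so
$$\mathbb E\Gamma=\binom n2\iint\gamma(x,x')(1-|x-x'|)^{n-2}\,dx\,dx'.$$
For $y\in\mathbb R^{n-2}$, let $w_y(x):=\prod_l\mathbf 1\{y_l<x\le y_l+1\}$. Then $(1-|x-x'|)^{n-2}=\int w_y(x)w_y(x')\,dy$ on $[0,1]^2$. It follows that
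$$\mathbb E\Gamma=36\binom n2\iiint\Big(\int K_{t,u}(x)w_y(x)\,dx\Big)^2dt\,du\,dy\ge0.\qquad\square$$

The next lemma removes the ranks without assuming the null hypothesis. Let $\chi(u,v,y):=\mathbf 1\{u\wedge v<y\le u\vee v\}$.

**Lemma 2.** *Let $U_1,\dots,U_N$ be independent, with average distribution function $\bar G$. Let $E\neq\emptyset$ be the edge set of a graph on $\{1,\dots,N\}$ with maximal degree $d\le4|E|/N$. Define $\hat\xi$ by (1) with $R_i:=\#\{l:U_l\le U_i\}$, and put $a(y):=|E|^{-1}\sum_{\{i,i'\}\in E}\mathbb E\chi(U_i,U_{i'},y)$. Then*
$$\hat\xi=1-\frac3{|E|}\sum_{\{i,i'\}\in E}|\bar G(U_i)-\bar G(U_{i'})|-\frac3N\sum_{l=1}^N\big(a(U_l)-\mathbb Ea(U_l)\big)+\mathrm{rem},$$
*where $\|\mathrm{rem}\|_r\le Cr^{3/2}/N$ for all $r\ge2$.*

**Proof.** For $e=\{i,i'\}$, write $\chi_{e,l}:=\chi(U_i,U_{i'},U_l)$, so that $|R_i-R_{i'}|=\sum_l\chi_{e,l}$. Let $\mathbb E_l$ and $\mathbb E_e$ integrate out $U_l$ and $(U_i,U_{i'})$, respectively. For $l\notin e$,
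$$\chi_{e,l}=\mathbb E_l\chi_{e,l}+(\mathbb E_e\chi_{e,l}-\mathbb E\chi_{e,l})+\tilde\chi_{e,l},\qquad\tilde\chi_{e,l}:=(1-\mathbb E_e)(1-\mathbb E_l)\chi_{e,l}.$$
There are $2|E|$ pairs $(e,l)$ with $l\in e$, and all terms are bounded. Summing gives
$$\sum_{e,l}\chi_{e,l}=N\sum_{\{i,i'\}\in E}|\bar G(U_i)-\bar G(U_{i'})|+|E|\sum_l\big(a(U_l)-\mathbb Ea(U_l)\big)+\sum_e\sum_{l\notin e}\tilde\chi_{e,l}+O(|E|).$$
Each $\tilde\chi_{e,l}$ is a sum of three bounded canonical functions, in the sense of Lemma 6, indexed by $\{i,l\}$, $\{i',l\}$ and $\{i,i',l\}$. A given pair of indices receives at most $2d$ contributions. At most $|E|N$ triples occur, each with at most three contributions. Lemma 6 bounds the $L^r$ norm of the double sum by
$$Cr^{3/2}(N^2d^2+|E|N)^{1/2}\le Cr^{3/2}|E|.$$
Dividing by $|E|(N+1)$ proves the claim. $\square$

For the sliced statistic, we use the following notation. Let $\mathcal G$ be generated by the $X$-values of the $B-1$ discarded observations, and let $I_1,\dots,I_B$ be the intervals into which they cut $[0,1]$. Let $Z_b$ list the observations of slice $b$ in their original order. Given $\mathcal G$, the $Z_b$ are independent, and $Z_b$ is an i.i.d. sample from the law of the data given $X\in I_b$.

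Let $G_{k,b}$ be the distribution function of $Y_k$ given $X\in I_b$. It is continuous. Put $\bar G_k:=B^{-1}\sum_bG_{k,b}$ and $U_{k,i}:=\bar G_k(Y_{k,i})$, and write
$$\tilde S_k:=\frac{\sigma}{|E|}\sum_{\{i,i'\}\in E}h(U_{k,i},U_{k,i'})=\nu_k+\sum_{b=1}^B\tilde g_{k,b}(Z_b).$$
Here $\nu_k:=\mathbb E[\tilde S_k\mid\mathcal G]$, and $\tilde g_{k,b}$ is the conditionally centred contribution of slice $b$.

**Lemma 3.** *Under Assumption 1, $\nu_k=6\sigma B^{-1}\sum_b\int(G_{k,b}-\bar G_k)^2d\bar G_k$. Conditionally on $\mathcal G$, for all $r\ge2$,*
$$\begin{aligned}\|\tilde g_{k,b}\|_r&\le C\big(\sqrt{r\nu_k}\,B^{-1/4}+rB^{-1/2}\big),\\ \|\tilde S_k-\nu_k\|_r&\le C\big(\sqrt{r\nu_k}\,B^{-1/4}+r\big),\\ \|T_k-\tilde S_k\|_r&\le C\big(\sqrt{r\nu_k}\,B^{-1/4}+r^{3/2}B^{-1/2}\big).\end{aligned}$$

**Proof.** Condition on $\mathcal G$ and drop the index $k$. The $U_i$ almost surely have the same ranks as the $Y_i$, and their average distribution is uniform. Let $t+\delta_b(t)$ be the distribution function of $U_i$ in slice $b$. Put $D(t):=B^{-1}\sum_b\delta_b(t)^2$ and $\zeta:=6\int_0^1 D$.

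Within slice $b$ we have $\mathbb Eh(U_i,U_{i'})=6\int\delta_b^2$. Thus $\nu=\sigma\zeta$, which is the stated formula. Note that $\sigma\asymp M\sqrt B$, so $M\zeta\le C\nu B^{-1/2}$ and $\sigma/N\le CB^{-1/2}$.

The centred sum of $h$ over slice $b$ has the Hoeffding decomposition
$$(M-1)\sum_ih_1(U_i)+\sum_{i<i'}h_2(U_i,U_{i'}),\qquad h_1(u)=6\int\delta_b(t)\big(e_t(u)-\delta_b(t)\big)dt,$$
where $h_1^2\le36\int\delta_b^2$ and $|h_2|\le6$. Since $(\sigma/|E|)^2\le C/(BM^2)$, Lemma 6 gives
$$\|\tilde g_b\|_r^2\le\frac CB\Big(rM\int\delta_b^2+r^2\Big),\qquad\|\tilde S-\nu\|_r^2\le C(rM\zeta+r^2).$$
This proves the first two bounds.

In Lemma 2 we now have $\bar G(t)=t$ and $a(y)=2y(1-y)-2D(y)$. The graph is regular, and the average of $\mathbb E[U_l(1-U_l)]$ is $1/6$. Therefore
$$T=\tilde S+\frac{6\sigma}N\sum_l\big(D(U_l)-\mathbb ED(U_l)\big)+\sigma\,\mathrm{rem}.$$
Since $0\le D\le1$, we have $\sum_l\mathbb ED(U_l)^2\le N\zeta$. Bernstein's inequality bounds the $L^r$ norm of the middle term by $C(\sigma/N)(\sqrt{rN\zeta}+r)$. This gives the third bound. $\square$

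The two statistics can now be put in a common form.

**Lemma 4.** *Suppose that Assumptions 1–2 hold, and let $\Delta:=C_1\rho L^{-3/2}$ for a large universal constant $C_1$. There are a $\sigma$-field $\mathcal G$ and conditionally independent random elements $Z_0,\dots,Z_m$ that, together with $\mathcal G$, determine $T$. There are also sums*
$$S_k=\mu_k+\sum_{b=1}^mg_{k,b}(Z_{b-1},Z_b),$$
*with $\mu_k$ and $g_{k,b}$ depending on $\mathcal G$, such that for all $k$ and all $j\in J_0$:*

*(a) $\mathbb E[g_{k,b}\mid\mathcal G]=0$, $|g_{k,b}|\le\Delta/L$, and $\sum_b\mathbb E[g_{k,b}^2\mid\mathcal G]\le C$.*

*(b) $\mu_j=0$, $\mathbb E[g_{j,b}(z,Z_b)\mid\mathcal G]=0$ for every $z$, $|g_{j,b}|\le\Delta^2L^{-3/2}$, and $|\mathrm{Var}(S_j\mid\mathcal G)-1|\le\Delta/\sqrt L$.*

*(c) $\mathbb P\big(\mathrm{Cov}(S_j,S_k\mid\mathcal G)<-\Delta/\sqrt L\big)\le Ce^{-5L}$.*

*(d) $\mathbb P\big(|T_k\wedge t_L-S_k\wedge t_L|>\Delta\big)\le Ce^{-5L}$.*

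**Proof.** *Part (i): Chatterjee's statistic.* Here $\Delta=C_1L^{3/4}n^{-1/4}$. Let $\mathcal G$ be generated by the order statistics of $X$, let $m=n-1$, and let $Z_{i-1}$ be the vector of $Y$-values attached to $X_{(i)}$. Write $U_{k,i}$ for $F_k$ evaluated at its $k$-th entry.

Apply Lemma 2 conditionally on $\mathcal G$, and call the resulting functions $\bar G_k$ and $a_k$. For $k\notin J_0$, put
$$\psi_k(u,v):=-3|\bar G_k(u)-\bar G_k(v)|-3a_k(v).$$
For $k\in J_0$, we have $\bar G_k(t)=t$ and $a_k(y)=2y(1-y)$, and we put $\psi_k:=h$. In both cases, let $g_{k,b}$ be $\sqrt{5/(2m)}\,\psi_k(U_{k,b},U_{k,b+1})$ minus its conditional mean.

Lemma 2 gives $\|T_k-S_k\|_r\le Cr^{3/2}n^{-1/2}$ for a suitable $\mu_k$, with $\mu_k=0$ for $k\in J_0$. Taking $r=5L$ proves (d). Parts (a) and (b) follow from $|g_{k,b}|\le Cn^{-1/2}$, $L\le n$ and the properties of $h$.

For (c), let $j\in J_0$. The term $g_{j,b}$ has mean zero in each of its two arguments. It is therefore uncorrelated with $g_{k,b'}$ for $b'\ne b$, and with any function of a single observation. Moreover, $\psi_k-h$ is a function of $u$, plus a function of $v$, plus a term bounded by $6\|\bar G_k-\mathrm{id}\|_\infty$. Hence
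$$\mathrm{Cov}(S_j,S_k\mid\mathcal G)\ge\frac5{2m}\Gamma-C\|\bar G_k-\mathrm{id}\|_\infty,$$
where $\Gamma$ is (3) for $(U,V)=(F_j(Y_j),F_k(Y_k))$.

By Lemma 1(ii), $\mathbb E\Gamma\ge0$. Changing one $X_i$ changes $\Gamma$ by at most $24$. McDiarmid's inequality then gives $\Gamma\ge-C\sqrt{nL}$ with probability at least $1-e^{-5L}$.

The function $\bar G_k$ is the conditional expectation of the empirical distribution function of $n$ i.i.d. uniform variables. By Jensen's inequality and the Dvoretzky–Kiefer–Wolfowitz inequality, $\|\bar G_k-\mathrm{id}\|_\infty$ has $L^r$ norm at most $C\sqrt{r/n}$. Take $r=5L$. Since $C\sqrt{L/n}\le\Delta/\sqrt L$, this proves (c).

*Part (ii): the sliced statistic.* Here $\Delta=C_1L^2B^{-1/4}$. Use the notation of Lemma 3, with $m=B$ and $Z_0$ constant, and condition on $\mathcal G$. Let $K$ be a large universal constant.

Suppose first that $\nu_k>KL$. Lemma 3 gives
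$$\|T_k-\nu_k\|_{5L}\le C(\sqrt{L\nu_k}+L)\le\nu_k/(2e).$$
So $T_k\ge\nu_k/2\ge t_L$ with probability at least $1-e^{-5L}$. Setting $\mu_k=t_L$ and $g_{k,b}=0$ gives (a), (c) and (d).

Now suppose that $\nu_k\le KL$. This includes all $k\in J_0$, for which $\nu_k=0$. By Lemma 3, $e\|\tilde g_{k,b}\|_{16L}\le\tau_k\le1$, where $\tau_k=CLB^{-1/2}$ for $k\in J_0$ and $\tau_k=CLB^{-1/4}$ otherwise. Put $\mu_k:=\nu_k$, and let $g_{k,b}$ be $\tilde g_{k,b}\mathbf 1\{|\tilde g_{k,b}|\le\tau_k\}$ minus its mean. Then
$$\|g_{k,b}-\tilde g_{k,b}\|_2\le\|\tilde g_{k,b}\|_4\,\mathbb P(|\tilde g_{k,b}|>\tau_k)^{1/4}\le e^{-4L}.$$
Since $B\le n\le e^L$, it follows that $\|S_k-\tilde S_k\|_2\le e^{-3L}$.

Lemma 3 gives $\mathrm{Var}(\tilde S_k)\le C$. For $j\in J_0$ we have $\mathrm{Var}(\tilde S_j)=1$. In $\mathrm{Cov}(\tilde S_j,\tilde S_k)$, distinct edges contribute zero, and each common edge contributes a nonnegative amount by Lemma 1(i). Passing from $\tilde S$ to $S$ changes variances and covariances by at most $Ce^{-3L}$. Together with $|g_{k,b}|\le2\tau_k$, this proves (a)–(c).

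Finally, $e\|T_k-\tilde S_k\|_{5L}\le\Delta/2$ by Lemma 3. Chebyshev's inequality and $\Delta\ge e^{-L/4}$ give $\mathbb P(|S_k-\tilde S_k|>\Delta/2)\le4e^{-5L}$. This proves (d). $\square$

The next lemma is the precise sense in which $T$ is positively regression dependent on the nulls. Put $\varepsilon:=C_2\Delta\sqrt L$ for a large universal constant $C_2$. Then $\varepsilon\le C\rho/L$. For $c_0$ small, $2e^{-L}\le\varepsilon\le1$.

Fix $j\in J_0$. For $x,y\in\mathbb R^p$, write $x\sim y$ if $|\log\Pi(x_k)-\log\Pi(y_k)|\le\varepsilon$ for $k=j$ and for all but at most $pe^{-2L}$ indices $k$.

**Lemma 5.** *Under Assumptions 1–2, there is a random vector $T^*=W+V\lambda$ with the following properties. The variable $V\sim N(0,1)$ is independent of $(W,\lambda)$. Further, $W_j=0$, $\lambda_j=1$ and $\lambda_k\ge0$ for all $k$. Finally,*
$$\mathbb Ef(T)\le(1+C\varepsilon)\,\mathbb E\bar f(T^*)+C\varepsilon$$
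*for all measurable $f\colon\mathbb R^p\to[0,e^L]$ and $\bar f\colon\mathbb R^p\to[0,\infty)$ such that $f(x)\le\bar f(y)$ whenever $x\sim y$.*

**Proof.** Use Lemma 4. Put $\lambda_j:=1$ and $\lambda_k:=\mathrm{Cov}(S_j,S_k\mid\mathcal G)_+$ for $k\ne j$, and let $W:=S-S_j\lambda$. Write $Z=(Z_0,\dots,Z_m)$ and $\kappa:=\Delta^2L^{-3/2}$. Moments and densities in Steps 1–3 are conditional on $\mathcal G$. The parameter $s$ always satisfies $|s|\le8\sqrt L$, so $q:=|s|\kappa\le1/2$.

**Step 1** (Tilting). By (b),
$$\Lambda_s(Z):=\prod_{b=1}^m\big(1+s\,g_{j,b}(Z_{b-1},Z_b)\big)$$
is a positive probability density with respect to the law of $Z$.

Let $Q:=\sum_bg_{j,b}^2$, which has mean $\mathrm{Var}(S_j)$. The terms with odd $b$ are independent, and so are those with even $b$. They are bounded by $\kappa^2$, and their variances sum to at most $C\kappa^2$. By Bernstein's inequality and (b), $|Q-1|\le C\Delta/\sqrt L$ with probability at least $1-4e^{-5L}$. On this event, the bound $|\log(1+y)-y+y^2/2|\le|y|^3$ for $|y|\le1/2$ gives
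$$\big|\log\Lambda_s-sS_j+s^2/2\big|\le s^2|Q-1|+|s|^3\kappa Q\le C\varepsilon .\tag{4}$$
Markov's inequality for $\Lambda_s$ with $s=\pm4\sqrt L$ shows that this event and $\{|S_j|>4\sqrt L\}$ occur together with probability at most $Ce^{-8L}$.

Let $\mathcal A$ be the set of values of $Z$ for which the following three statements hold:

* $|Q-1|\le C\Delta/\sqrt L$;
* $|S_j|\le4\sqrt L$;
* $|T_k\wedge t_L-S_k\wedge t_L|\le\Delta$ for $k=j$ and for all but at most $pe^{-2L}/3$ indices $k$.

By (d) and Markov's inequality for the number of exceptional indices, the unconditional probability that $Z\notin\mathcal A$ is at most $Ce^{-3L}$.

**Step 2** (Coupling). Put $Z_0':=Z_0$. For $b=1,\dots,m$ in turn, toss an independent coin with success probability $q$. On failure, put $Z_b':=Z_b$. On success, draw $Z'_b$ afresh with density
$$1+\mathrm{sign}(s)\,g_{j,b}(Z'_{b-1},\cdot)/\kappa$$
with respect to the law of $Z_b$.

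Let $\mathcal F_b$ be generated by all variables up to step $b$, and let it be trivial for $b<0$. Given $\mathcal F_{b-1}$, the variable $Z_b'$ has density $1+sg_{j,b}(Z'_{b-1},\cdot)$. Hence $Z'$ has density $\Lambda_s$.

**Step 3** (The coupling shifts every statistic). We claim that for each $k$,
$$\mathbb P\big(|S_k(Z')-S_k(Z)-s\,\mathrm{Cov}(S_j,S_k)|>C\Delta\big)\le Ce^{-5L}.\tag{5}$$
Write $S_k(Z')-S_k(Z)=\sum_bd_b$, where $d_b:=g_{k,b}(Z'_{b-1},Z_b')-g_{k,b}(Z_{b-1},Z_b)$. Put $\bar d_b:=\mathbb E[d_b\mid\mathcal F_{b-2}]$.

The term $d_b$ vanishes unless coin $b-1$ or coin $b$ succeeds. Given these coins and $\mathcal F_{b-2}$, the pair $(Z'_{b-1},Z'_b)$ has density at most $4$. Therefore
$$\mathbb E[d_b^2\mid\mathcal F_{b-2}]\le20q\|g_{k,b}\|_2^2,\qquad|d_b|\le2\Delta/L .$$
Apply Freedman's inequality separately to odd and even $b$. With probability at least $1-4e^{-5L}$,
$$\Big|\sum_b(d_b-\bar d_b)\Big|\le C(\sqrt{qL}+\Delta)\le C\Delta .$$

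It remains to evaluate $\sum_b\bar d_b$. Set $g_{j,0}:=0$. Given $\mathcal F_{b-2}$, the density of $(Z'_{b-1},Z_b')$ at $(z,z')$ is $(1+sg_{j,b-1}(Z'_{b-2},z))(1+sg_{j,b}(z,z'))$. Thus
$$\bar d_b=s\,\mathbb E[g_{j,b}g_{k,b}]+s\,u_b(Z'_{b-2})+s^2r_b,$$
where
$$u_b(y):=\mathbb E[g_{j,b-1}(y,Z_{b-1})\,g_{k,b}(Z_{b-1},Z_b)],\qquad|r_b|\le\kappa\|g_{j,b}\|_2\|g_{k,b}\|_2 .$$
By (a), $s^2\sum_b|r_b|\le C\kappa L$.

Next, $|u_b|\le\kappa\|g_{k,b}\|_2$ and $\mathbb E|u_b(Z_{b-2})|\le\|g_{j,b-1}\|_2\|g_{k,b}\|_2$. Given $\mathcal F_{b-3}$, the density of $Z'_{b-2}$ lies in $[1-q,1+q]$. Azuma's inequality therefore gives, with probability at least $1-2e^{-5L}$,
$$\Big|\sum_b\big(u_b(Z'_{b-2})-\mathbb E[g_{j,b-1}g_{k,b}]\big)\Big|\le C(\kappa\sqrt L+q)\le C\kappa\sqrt L .$$

Finally, $\mathbb E[g_{j,b'}g_{k,b}]=0$ for $b'>b$ by (b), and for $b'<b-1$ by independence. Hence
$$\sum_b\mathbb E[(g_{j,b}+g_{j,b-1})g_{k,b}]=\mathrm{Cov}(S_j,S_k).$$
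Since $\kappa L\le\Delta$, claim (5) follows.

Let $\mathcal E_s$ be the event that $|S_k(Z')-S_k(Z)-s\lambda_k|\le C\Delta$ for $k=j$ and for all but at most $2pe^{-2L}/3$ indices $k$. By (5), (b), (c) and Markov's inequality, $\mathbb P(\mathcal E_s^c)\le Ce^{-3L}$ unconditionally. By (2) and the choice of $C_2$,
$$T(Z')\sim S(Z)+s\lambda\qquad\text{on }\mathcal E_s\cap\{Z'\in\mathcal A\}.\tag{6}$$

**Step 4** (Integration over the shift). Let $\phi$ be the standard normal density. On $\mathcal A$, (4) gives $\phi(S_j-s)/\Lambda_s\le e^{C\varepsilon}\phi(S_j)$. Since $Z'$ has density $\Lambda_s$,
$$\mathbb E\big[f(T)\mathbf 1_{\mathcal A}(Z)\phi(S_j-s)\big]\le e^{C\varepsilon}\,\mathbb E\big[f(T(Z'))\mathbf 1_{\mathcal A}(Z')\phi(S_j(Z'))\big].$$
On $\mathcal E_s\cap\{Z'\in\mathcal A\}$, we have $|S_j(Z')|\le4\sqrt L$ and $|S_j(Z')-S_j(Z)-s|\le C\Delta$. Thus $\phi(S_j(Z'))\le e^{C\varepsilon}\phi(S_j(Z)+s)$ on that event. Using (6) and $f\le e^L$, we obtain
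$$\mathbb E\big[f(T)\mathbf 1_{\mathcal A}(Z)\phi(S_j-s)\big]\le e^{C\varepsilon}\,\mathbb E\big[\bar f(S+s\lambda)\phi(S_j+s)\big]+Ce^{-2L}.$$

Integrate over $|s|\le8\sqrt L$. On $\mathcal A$, the integral of $\phi(S_j-s)$ is at least $1-2e^{-8L}$. On the right, the substitution $v=S_j+s$ shows that the integral of the expectation is at most $\mathbb E\bar f(W+V\lambda)$. Adding $\mathbb E[f(T)\mathbf 1_{\mathcal A^c}]\le Ce^{-2L}$ and using $\sqrt L\,e^{-2L}\le\varepsilon$ completes the proof. $\square$

**Proof of Theorem 1.** There are no rejections if $\alpha<e^{-L}$, so let $\alpha\in[e^{-L},1]$.

**Step 1** (The BH threshold). For $x\in\mathbb R^p$ and $a>0$, define
$$\hat F_x(u):=\frac1p\#\{k:\Pi(x_k)\le u\},\qquad\theta_a(x):=\max\Big(\{e^{-L}\}\cup\{u\in[e^{-L},1]:u\le a\hat F_x(u)\}\Big).$$
The threshold $\theta_a(x)$ is nondecreasing in $a$ and in each coordinate of $x$. If $R(\alpha)\ge1$, then $\theta_\alpha(T)=\alpha R(\alpha)/p$, and BH rejects exactly when $P_k\le\theta_\alpha(T)$. Hence
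$$\mathrm{FDR}(\alpha)\le\frac\alpha p\sum_{j\in J_0}\mathbb Ef_j(T),\qquad f_j(x):=\frac{\mathbf 1\{\Pi(x_j)\le\theta_\alpha(x)\}}{\theta_\alpha(x)}\le e^L.\tag{7}$$

**Step 2** (Perturbation). Fix $j\in J_0$, and let $x\sim y$ and $a\le1$. We show that $\theta_{ae^{2\varepsilon}}(y)\ge\theta_a(x)$. This is clear if $\theta_a(x)=e^{-L}$. Otherwise, put $u:=\theta_a(x)$ and $u':=\min(1,e^\varepsilon u)$. Then
$$\hat F_y(u')\ge\hat F_x(u)-e^{-2L}\ge\frac ua(1-e^{-L})\ge\frac ua\,e^{-\varepsilon}.$$
Thus $u'\le ae^{2\varepsilon}\hat F_y(u')$, which proves the claim.

Put $\alpha_\pm:=\alpha e^{\pm2\varepsilon}$. By symmetry, $\theta_{\alpha_-}(y)\le\theta_\alpha(x)\le\theta_{\alpha_+}(y)$. Therefore $f_j(x)\le\bar f_j(y)$, where
$$\bar f_j(y):=\frac{\mathbf 1\{\Pi(y_j)\le e^\varepsilon\theta_{\alpha_+}(y)\}}{\max\{\theta_{\alpha_-}(y),\,e^{-\varepsilon}\Pi(y_j)\}}.$$

**Step 3** (Positive dependence). Condition on $(W,\lambda)$ from Lemma 5. Write $T^*(v):=W+\bar\Phi^{-1}(v)\lambda$, where $v=\bar\Phi(V)$ is uniform on $(0,1)$. Then $\Pi(T_j^*(v))\ge v$. Because $\lambda\ge0$, the threshold $\theta_a(T^*(v))$ is nonincreasing in $v$. Define
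$$v_j(a):=\sup\{v\in(0,1):v\le e^\varepsilon\theta_a(T^*(v))\}\in[e^{-L},1],$$
which is nondecreasing in $a$. There are three ranges of $v$.

* If $v<v_j(\alpha_-)$, monotonicity gives $\theta_{\alpha_-}(T^*(v))\ge e^{-\varepsilon}v_j(\alpha_-)$, so $\bar f_j(T^*(v))\le e^\varepsilon/v_j(\alpha_-)$.
* If $v_j(\alpha_-)\le v\le v_j(\alpha_+)$, then $\bar f_j(T^*(v))\le e^\varepsilon/v$.
* If $v>v_j(\alpha_+)$, then $\bar f_j(T^*(v))=0$.

Integrating over $v$ and applying Lemma 5 yields
$$\mathbb Ef_j(T)\le1+C\varepsilon+C\,\mathbb E\log\frac{v_j(\alpha e^{2\varepsilon})}{v_j(\alpha e^{-2\varepsilon})}.\tag{8}$$

**Step 4** (Integration over the level). The function $u\mapsto\log v_j(e^u)$ is nondecreasing and takes values in $[-L,0]$. So the logarithm in (8) has integral at most $4\varepsilon L$ with respect to $d\alpha/\alpha$. Also $\int_{e^{-L}}^1d\alpha/\alpha=L$. By (7) and (8), the integral in the theorem is at most $C\pi_0\varepsilon L\le C\pi_0\rho$. $\square$

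**Proof of Corollary 1.** For $b\le1$, Theorem 1 gives
$$\frac1w\int_{be^{-w}}^b\mathrm{FDR}(a)\,\frac{da}a\le\pi_0b\,(1+C\rho/w).\tag{9}$$
Taking $b=\alpha$ proves (i).

The BH rejection sets increase with the level. On the event in (ii), we therefore have $\mathrm{FDP}(\alpha)\le(1+\eta)\mathrm{FDP}(a)$ for all $a\in[\alpha,\alpha e^w]$. Averaging over $a$ and using (9) with $b=\alpha e^w$ proves (ii). $\square$

### A.2 Proofs for Section 2.2

**Proof of Theorem 2.** Use the notation of Lemma 3. Each length $|I_b|$ has the law of the $(M+1)$-th order statistic of $B(M+1)-1$ uniform variables. Also $M\ge n/(2B)$. By the binomial Chernoff bound, all lengths lie in $[1/(2B),2/B]$ with probability at least $1-2Be^{-cn/B}$. Work on this event, and let $k\in\mathcal S$.

We have $F_k=\sum_b|I_b|G_{k,b}$. Splitting $\xi_k$ into variation between and within slices, and using smoothness, gives
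$$6\sum_b|I_b|\int(G_{k,b}-F_k)^2dF_k\ge\xi_k-6H_k^2(2/B)^{2\beta}\ge\xi_k/2.$$
Since $1/B\ge|I_b|/2$, we have $d\bar G_k\ge dF_k/2$ and
$$\frac1B\sum_b(G_{k,b}-\bar G_k)^2\ge\frac12\sum_b|I_b|(G_{k,b}-\bar G_k)^2\ge\frac12\sum_b|I_b|(G_{k,b}-F_k)^2.$$
Hence $\nu_k\ge\sigma\xi_k/8\ge cn\xi_k/\sqrt B\ge2t$. Lemma 3 with $r=2$ and Chebyshev's inequality now give
$$\mathbb P(T_k<t\mid\mathcal G)\le C(1+\nu_k)/\nu_k^2\le C/t .$$

Let $\varphi$ be the fraction of indices $k\in\mathcal S$ with $T_k<t$. If $\varphi\le1/2$, then at least $p_1/2$ of the p-values are at most $\alpha p_1/(2p)$. In that case BH rejects every hypothesis with $T_k\ge t$. The missed fraction is thus at most $\varphi+\mathbf 1\{\varphi>1/2\}\le3\varphi$. Taking expectations finishes the proof. $\square$

### A.3 Proofs for Section 3

**Proof of Theorem 3.** Let $Q_0:=\min_vp_0P^0_{(v)}/v$. Apply (9) to the variables $(Y_j)_{j\in J_0}$ alone. Their FDR at level $a$ is $\mathbb P(Q_0\le a)$, which is nondecreasing in $a$. If $\alpha e^w\le1$, it follows that
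$$\mathbb P(Q_0\le\alpha)\le\alpha e^w(1+C\rho/w).$$
Otherwise this bound is trivial. Taking $w=\sqrt\rho$ proves (i).

Hommel's procedure is the closure of the Simes tests, so a false rejection requires $Q_0\le\alpha$. If Hochberg's procedure rejects $v\ge1$ true hypotheses, then $P^0_{(v)}\le\alpha/(p_0-v+1)\le\alpha v/p_0$. This again gives $Q_0\le\alpha$ and proves (ii).

If $Q_0>\alpha$, then for every $v$ at most $v-1$ null p-values are at most $\alpha v/p$. This proves (iii).

If BH rejects $v\ge1$ true hypotheses, then $P^0_{(v)}\le\alpha R(\alpha)/p$. Hence $\mathrm{FDP}(\alpha)\le\min(1,\pi_0\alpha/Q_0)$. By (i),
$$\mathrm{FDR}(\alpha)\le\kappa_\rho\int_0^1\min(1,\pi_0\alpha/y)\,dy,$$
which is (iv). $\square$

## Appendix B: Auxiliary Results

We use Freedman's (1975) inequality in the following form. Let $\mathcal M$ be a sum of martingale differences bounded by $b$, with conditional variances summing to at most $v$. Then
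$$\mathbb P\big(|\mathcal M|>C(\sqrt{vx}+bx)\big)\le2e^{-x}\qquad\text{for all }x>0.$$
Integrating the tail gives $\|\mathcal M\|_r\le C(\sqrt{vr}+br)$. For independent terms, this is Bernstein's inequality. The inequalities of Azuma, McDiarmid and Dvoretzky–Kiefer–Wolfowitz are used in their standard forms.

**Lemma 6.** *Let $V_1,\dots,V_N$ be independent. For $I\subseteq\{1,\dots,N\}$, let $f_I$ be a bounded function of $(V_i)_{i\in I}$ that is canonical, meaning that it has mean zero in each argument when the others are fixed. Then, for $r\ge2$,*
$$\Big\|\sum_If_I\Big\|_r^2\le\sum_Ir^{|I|}\|f_I\|_\infty^2 .$$

**Proof.** Rio (2009) shows that $\|A+A'\|_r^2\le\|A\|_r^2+(r-1)\|A'\|_r^2$ whenever $r\ge2$ and $\mathbb E[A'\mid A]=0$. Take $A=\sum_{I\not\ni N}f_I$ and $A'=\sum_{I\ni N}f_I$. The claim follows by induction on $N$, applying the induction hypothesis to $A$ and, conditionally on $V_N$, to $A'$. $\square$

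## References

Angus, J. E. (1995). A coupling proof of the asymptotic normality of the permutation oscillation. *Probab. Engrg. Inform. Sci.* 9.

Auddy, A., Deb, N. and Nandy, S. (2024). Exact detection thresholds and minimax optimality of Chatterjee's correlation coefficient. *Bernoulli* 30.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. R. Stat. Soc. B* 57.

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* 29.

Blanchard, G., Neuvial, P. and Roquain, E. (2020). Post hoc confidence bounds on false positives using reference families. *Ann. Statist.* 48.

Chatterjee, S. (2021). A new coefficient of correlation. *J. Amer. Statist. Assoc.* 116.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* 41.

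Deng, L. and Zhang, Y. (2022). Model-free, monotone invariant and computationally efficient feature screening with data-adaptive threshold. arXiv:2207.13522.

Dette, H., Siburg, K. F. and Stoimenov, P. A. (2013). A copula-based non-parametric measure of regression dependence. *Scand. J. Stat.* 40.

Dobriban, E. (2026). The Benjamini–Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. *Ann. Statist.* 50.

Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* 3.

Goeman, J. J. and Solari, A. (2011). Multiple testing for exploratory research. *Statist. Sci.* 26.

Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. *Biometrika* 75.

Hommel, G. (1988). A stagewise rejective multiple test procedure based on a modified Bonferroni test. *Biometrika* 75.

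Ingster, Yu. I. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives, I–III. *Math. Methods Statist.* 2.

Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini–Hochberg procedure's FDR? arXiv:2607.14812.

Liu, W. and Shao, Q.-M. (2014). Phase transition and regularized bootstrap in large-scale t-tests with false discovery rate control. *Ann. Statist.* 42.

Olivares, M., Olma, T. and Wilhelm, D. (2025). A powerful bootstrap test of independence in high dimensions. arXiv:2503.21715.

Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.* 22.

Sarkar, S. K. (1998). Some probability inequalities for ordered MTP₂ random variables: a proof of the Simes conjecture. *Ann. Statist.* 26.

Shang, Z. and Guo, W. (2026). A dimension-free bound on the FDR of the Benjamini–Hochberg procedure under slowly decaying Gaussian correlations. arXiv:2611.32898.

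Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. *Biometrika* 73.

Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. *J. R. Stat. Soc. B* 66.

Su, W. J. (2018). The FDR-linking theorem. arXiv:1812.08965.

Székely, G. J., Rizzo, M. L. and Bakirov, N. K. (2007). Measuring and testing dependence by correlation of distances. *Ann. Statist.* 35.

Zhang, Y., Chen, C. and Zhu, L. (2022). Sliced independence test. *Statist. Sinica* 32.
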